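\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\textup{d}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title{\bf Large deviations for projections of the cube\\ -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Projecting the uniform distribution on $[-1,1]^n$ onto a uniformly chosen direction gives a random probability measure on $\R$. Johnston, Kabluchko, and Prochno showed that these measures obey a large deviation principle at speed $n$, with rate $-\frac12\log(1-\|\alpha\|_2^2)$ at the law of
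\[
\sqrt{(1-\|\alpha\|_2^2)/3}\;Z+\sum_{k=1}^\infty \alpha_kU_k .
\]
Here $Z$ is standard Gaussian, the $U_k$ are uniform on $[-1,1]$, and all are independent. We give a short, self-contained proof. Both large deviation bounds come from the fact that projecting radially onto a sphere from outside does not increase area, and one series for the Laplace transform carries them over to the space of measures. The proof needs no densities, no uniqueness of the coefficients $\alpha_k$, and no theorem of large deviation theory. It covers the discrete cube $\{-1,+1\}^n$ at the same time.
\end{abstract}

\section{Introduction and main results}

By Klartag's central limit theorem \cite{K2007}, most one-dimensional marginals of a high-dimensional isotropic convex body are nearly Gaussian. To tell two bodies apart, one therefore has to look at rare events. Gantert, Kim, and Ramanan \cite{GKR2017} did so for projections of a random point of an $\ell_p^n$ ball, and the work that followed is surveyed in \cite{P2024}. Johnston, Kabluchko, and Prochno \cite{JKP} took the whole projected distribution as the random object and proved a large deviation principle (LDP) for it in the case of the cube. Kabluchko and Prochno \cite{KP} extended this to multidimensional projections of product measures and $\ell_p^n$ balls, which gives a second proof for the cube, and Kaufmann, Sambale, and Th\"ale \cite{KST} went on to $p$-radial distributions. Related LDPs for the coordinates of random points in $\ell_p^n$ balls had been obtained earlier by Barthe, Gamboa, Lozada-Chang, and Rouault \cite[Theorems 3.4 and 3.7]{BGLR}.

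The purpose of this note is to simplify the proof of the theorem of \cite{JKP}. Let $U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$. The marginal of the cube $[-1,1]^n$ in the direction $\theta\in\SSS^{n-1}$ is
\[
\mu_\theta:=\Law(\theta_1U_1+\ldots+\theta_nU_n).
\]
Throughout, $\Theta^{(n)}$ is a uniform random point of the Euclidean unit sphere $\SSS^{n-1}$. Thus $\mu_{\Theta^{(n)}}$ is a random element of $\mathcal M_1(\R)$, the space of Borel probability measures on $\R$ with the weak topology.

\subsection{Main results}

The possible deviations are indexed by the set
\[
\W:=\big\{\alpha=(\alpha_k)_{k\in\N}\,:\,\alpha_1\geq\alpha_2\geq\ldots\geq0,\ \|\alpha\|_2\leq1\big\}.
\]
We write $Z$ for a standard Gaussian random variable independent of everything else.

\begin{thmalpha}[{\cite[Theorem A]{JKP}}]\label{thm:A}
The random measures $\mu_{\Theta^{(n)}}$ obey an LDP in $\mathcal M_1(\R)$ at speed $n$. The rate function $I$ is good, and
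\[
I(\mu)=-\frac12\log\big(1-\|\alpha\|_2^2\big)
\qquad\text{if}\qquad
\mu=\Law\Big(\sqrt{1-\|\alpha\|_2^2}\,\frac{Z}{\sqrt3}+\sum_{k=1}^\infty\alpha_kU_k\Big)
\]
for some $\alpha\in\W$ with $\|\alpha\|_2<1$, while $I(\mu)=+\infty$ for all other $\mu$.
\end{thmalpha}

\begin{thmalpha}[{\cite[Theorem B]{JKP}}]\label{thm:B}
Theorem~\ref{thm:A} remains true for the discrete cube, that is, with the $U_k$ uniform on $\{-1,+1\}$ and with $Z$ in place of $Z/\sqrt3$.
\end{thmalpha}

We keep the starting point of \cite{JKP}, which is to view $\mu_\theta$ as a function of the ordered absolute values of the coordinates of $\theta$, and hence of a point of the compact space $\W$. The use of a fourth-order Taylor remainder and of a union bound over the positions of the largest coordinates also comes from there. The simplification lies in three places.

First, the LDP on $\W$ is proved in \cite{JKP} by integrating the joint density of $\ell$ coordinates over a base of the topology and conditioning to control the other coordinates, while \cite{KP} passes through an LDP for infinite Stiefel matrices. We compare $\SSS^{n-1}$ with the sphere of center $a$ and radius $\sqrt{1-\|a\|_2^2}$. The ratio of their areas is $(1-\|a\|_2^2)^{(n-1)/2}$, which accounts for the rate function. Projecting the small sphere onto the large one gives the upper bound, and projecting the large one onto the small one gives the lower bound (Section~\ref{subsec:order}).

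Second, both earlier proofs recover all the coefficients from the measure; in \cite{JKP} this is done through the zeros of an entire function. That uniqueness statement is not part of the theorems, and we neither prove nor use it. Only $\|\alpha\|_2$ enters the rate function, and it can be read off from the growth of the Laplace transform.

Third, the series that gives this growth converges uniformly on $\W$, because $\alpha_k^4\leq k^{-2}$. The continuity of the measure in $\alpha$ therefore needs no separate truncation argument (Section~\ref{subsec:measures}).

\section{Notation and Preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the inner product and $e_1,\ldots,e_n$ for the standard basis of $\R^n$. The set $\W$ is closed in $[0,1]^\N$, so it is compact under coordinatewise convergence. Every $\alpha\in\W$ satisfies $k\alpha_k^2\leq\alpha_1^2+\ldots+\alpha_k^2\leq 1$, that is,
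\begin{equation}\label{eq:decay}
\alpha_k\leq k^{-1/2},\qquad k\in\N.
\end{equation}
Hence the topology of $\W$ is also that of the metric $\|\alpha-\beta\|_\infty$. For $x\in\R^n$, let $x^*$ be the sequence that lists $|x_1|,\ldots,|x_n|$ in non-increasing order and continues with zeros. Since $x_k^*=\max_{|K|=k}\min_{j\in K}|x_j|$ for $k\leq n$, where $K\subset\{1,\ldots,n\}$, we have
\begin{equation}\label{eq:sort}
\|x^*-y^*\|_\infty\leq\|x-y\|_\infty,\qquad x,y\in\R^n.
\end{equation}

From large deviation theory we need only the definition; see \cite[Section 1.2]{DZ}.

\begin{df}
Random elements $\xi_n$ of a metrizable space $M$ obey an LDP at speed $n$ with good rate function $\mathcal I:M\to[0,+\infty]$ if the sets $\{\mathcal I\leq c\}$, $0\leq c<\infty$, are compact and
\[
\liminf_{n\to\infty}\frac1n\log\Pro[\xi_n\in O]\geq-\inf_O\mathcal I,
\qquad
\limsup_{n\to\infty}\frac1n\log\Pro[\xi_n\in F]\leq-\inf_F\mathcal I
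\]
for all open $O\subset M$ and all closed $F\subset M$.
\end{df}

We shall use two classical facts. The first is the continuity theorem for moment generating functions \cite{C1942}.

\begin{proposition}\label{prop:curtiss}
Let $\mu,\mu_1,\mu_2,\ldots\in\mathcal M_1(\R)$ have moment generating functions that are finite on $\R$. If $\int e^{tx}\mu_n(\dint x)\to\int e^{tx}\mu(\dint x)$ for every $t\in\R$, then $\mu_n\to\mu$ weakly.
\end{proposition}

The second concerns area, by which we mean $(n-1)$-dimensional Hausdorff measure in $\R^n$, $n\geq2$. The law of $\Theta^{(n)}$ is normalized area on $\SSS^{n-1}$.

\begin{proposition}\label{prop:rays}
Let $A,B\subset\R^n$ be Borel sets, with $A$ contained in a sphere of center $c$. If for every $x\in A$ the outward ray $\{c+\lambda(x-c):\lambda\geq1\}$ meets $B$, then $\area(A)\leq\area(B)$.
\end{proposition}

\begin{proof}
We may assume that the sphere is $\SSS^{n-1}$. For unit vectors $u,v$ and $\lambda,\lambda'\geq1$,
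\[
\|\lambda u-\lambda'v\|_2^2=(\lambda-\lambda')^2+\lambda\lambda'\|u-v\|_2^2\geq\|u-v\|_2^2 .
\]
So $x\mapsto x/\|x\|_2$ is $1$-Lipschitz on $B\cap\{\|x\|_2\geq1\}$ and therefore does not increase Hausdorff measure. The image of this set contains $A$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

To treat both theorems together, let $U_1,U_2,\ldots$ from now on be i.i.d.\ symmetric random variables with values in $[-1,1]$ and variance $\sigma^2>0$. For the cube $\sigma^2=1/3$, and for the discrete cube $\sigma^2=1$.

\subsection{From sequences to measures}\label{subsec:measures}

For $\alpha\in\W$ put
\begin{equation}\label{eq:nu}
\nu(\alpha):=\Law\Big(\sigma\sqrt{1-\|\alpha\|_2^2}\,Z+\sum_{k=1}^\infty\alpha_kU_k\Big),
\end{equation}
where the series converges in $L^2$. As the $U_k$ are i.i.d.\ and symmetric, $\mu_\theta=\nu(\theta^*)$ for every $\theta\in\SSS^{n-1}$.

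\begin{proposition}\label{prop:nu}
The map $\nu:\W\to\mathcal M_1(\R)$ is continuous. Moreover, $\nu(\alpha)$ determines $\|\alpha\|_2$, because
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}\frac1{t^2}\log\int_\R e^{tx}\,\nu(\alpha)(\dint x)=\frac{\sigma^2}{2}\big(1-\|\alpha\|_2^2\big).
\end{equation}
\end{proposition}

The proof borrows two standard devices. We subtract the leading Taylor term, as in a Weierstrass product, and we detect the Gaussian part by quadratic growth, as in the uniqueness proof for the L\'evy--Khintchine formula.

\begin{proof}
Let $g(x):=\log\E e^{xU_1}-\sigma^2x^2/2$. This function is smooth and even with $g(0)=g''(0)=0$, so $g(x)=O(x^4)$ as $x\to0$. Since $|\log\E e^{xU_1}|\leq|x|$, we also have $g(x)/x^2\to-\sigma^2/2$ as $|x|\to\infty$. Hence, for some constant $C$,
\[
|g(x)|\leq C\min\{x^2,x^4\},\qquad x\in\R .
\]
Let $S_m$ be the random variable in \eqref{eq:nu} with the series cut off after $m$ terms. By independence,
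\[
\log\E e^{tS_m}=\frac{\sigma^2t^2}{2}\Big(1-\sum_{k>m}\alpha_k^2\Big)+\sum_{k=1}^m g(\alpha_kt)\leq\Big(\frac{\sigma^2}2+C\Big)t^2,\qquad t\in\R.
\]
The bound at $2t$ shows that $(e^{tS_m})_{m\in\N}$ is bounded in $L^2$, hence uniformly integrable. Letting $m\to\infty$ gives
\begin{equation}\label{eq:series}
\log\int_\R e^{tx}\,\nu(\alpha)(\dint x)=\frac{\sigma^2t^2}{2}+\sum_{k=1}^\infty g(\alpha_kt).
\end{equation}

Fix $t$. By \eqref{eq:decay}, $|g(\alpha_kt)|\leq Ct^4/k^2$, so the series converges uniformly on $\W$ and is continuous in $\alpha$. By Proposition~\ref{prop:curtiss}, $\nu$ is continuous.

Now fix $\alpha$. As $t\to\infty$, the term $g(\alpha_kt)/t^2$ tends to $-\sigma^2\alpha_k^2/2$, and its modulus is at most $C\alpha_k^2$. So \eqref{eq:growth} follows from \eqref{eq:series} by dominated convergence.
\end{proof}

\subsection{Large deviations for the ordered coordinates}\label{subsec:order}

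Let $\eta_n:=(\Theta^{(n)})^*\in\W$, so that $\mu_{\Theta^{(n)}}=\nu(\eta_n)$. The following statement is also the central step in \cite{JKP}.

\begin{proposition}\label{prop:ldp}
The sequence $(\eta_n)_{n\in\N}$ obeys an LDP in $\W$ at speed $n$ with the good rate function
\[
\mathcal J(\alpha):=-\frac12\log\big(1-\|\alpha\|_2^2\big)\in[0,+\infty].
\]
\end{proposition}

We deduce it from two inequalities that hold in every dimension. The first is a classical bound for spherical caps; see \cite[Lemma 2.2]{B1997} and \cite{T2012} for the idea of comparing a cap with a smaller, shifted ball. The second is the same comparison made in the opposite direction.

\begin{lemma}\label{lem:spheres}
Let $n\geq2$, $\eps>0$, and $a\in\R^n$ with $\|a\|_2<1$. With $s:=\sqrt{1-\|a\|_2^2}$, we have
\begin{align}
\Pro\big[\langle\Theta^{(n)},a\rangle>\|a\|_2^2\big]&\leq s^{n-1},\label{eq:cap}\\
\Pro\big[\|\Theta^{(n)}-a\|_\infty\leq2\eps\big]&\geq\tfrac12\,s^{n-1}\,\Pro\big[\|\Theta^{(n)}\|_\infty\leq\eps\big].\label{eq:box}
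\end{align}
\end{lemma}

\begin{proof}
If $\theta\in\SSS^{n-1}$ and $\langle\theta,a\rangle>\|a\|_2^2$, then
\[
\|\theta-a\|_2^2=1-2\langle\theta,a\rangle+\|a\|_2^2<s^2 .
\]
So the ray $\{\lambda\theta:\lambda\geq1\}$ starts inside the sphere $a+s\,\SSS^{n-1}$ and must meet it. By Proposition~\ref{prop:rays}, the set of these $\theta$ has area at most $s^{n-1}\area(\SSS^{n-1})$, which is \eqref{eq:cap}.

Next, let $D:=\{u\in\SSS^{n-1}:\|u\|_\infty\leq\eps,\ \langle u,a\rangle\leq0\}$. If $u\in D$, then
\[
\|a+su\|_2^2=1+2s\langle u,a\rangle\leq1 .
\]
So the ray $\{a+\lambda u:\lambda\geq s\}$ meets $\SSS^{n-1}$ in some point $\theta=a+\lambda u$. Here $\lambda=\|\theta-a\|_2\leq2$, and thus $\|\theta-a\|_\infty=\lambda\|u\|_\infty\leq2\eps$. Proposition~\ref{prop:rays} with $A=a+sD$ and $c=a$ gives
\[
\area\big\{\theta\in\SSS^{n-1}:\|\theta-a\|_\infty\leq2\eps\big\}\geq s^{n-1}\area(D).
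\]
This implies \eqref{eq:box}, since $\Pro[\Theta^{(n)}\in D]\geq\frac12\Pro[\|\Theta^{(n)}\|_\infty\leq\eps]$ by the symmetry $u\mapsto-u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ldp}]
The function $\|\alpha\|_2^2=\sup_\ell\sum_{k\leq\ell}\alpha_k^2$ is lower semi-continuous on the compact space $\W$, so the sets $\{\mathcal J\leq c\}$ are compact.

\medskip
\noindent\textbf{Lower bound:}
Let $O\subset\W$ be open and let $\alpha\in O$ with $\|\alpha\|_2<1$. Choose $\eps\in(0,1)$ such that $O$ contains every $\beta\in\W$ with $\|\beta-\alpha\|_\infty\leq2\eps$. Applying \eqref{eq:cap} to the $2n$ vectors $\pm\eps e_j$ gives
\[
\Pro\big[\|\Theta^{(n)}\|_\infty>\eps\big]\leq2n(1-\eps^2)^{(n-1)/2}\xrightarrow[n\to\infty]{}0.
\]
Put $a:=(\alpha_1,\ldots,\alpha_n)$. By \eqref{eq:sort}, $\|\eta_n-\alpha\|_\infty\leq\max\{\|\Theta^{(n)}-a\|_\infty,\alpha_{n+1}\}$. Since $\alpha_{n+1}\to0$ and $\|a\|_2\leq\|\alpha\|_2$, inequality \eqref{eq:box} shows that for all large $n$,
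\[
\Pro[\eta_n\in O]\geq\Pro\big[\|\Theta^{(n)}-a\|_\infty\leq2\eps\big]\geq\tfrac14\big(1-\|\alpha\|_2^2\big)^{(n-1)/2}.
\]
Thus $\liminf_{n\to\infty}\frac1n\log\Pro[\eta_n\in O]\geq-\mathcal J(\alpha)$. This is trivially true when $\|\alpha\|_2=1$, so it holds for every $\alpha\in O$.

\medskip
\noindent\textbf{Upper bound:}
Let $F\subset\W$ be closed and non-empty, and put $\rho:=\inf_{\alpha\in F}\|\alpha\|_2$, so that $\inf_F\mathcal J=-\frac12\log(1-\rho^2)$. The bound is trivial if $\rho=0$. Otherwise fix $r\in(0,\rho)$. The open sets
\[
H_a:=\Big\{\alpha\in\W:\sum_{k=1}^\ell a_k\alpha_k>r^2\Big\},\qquad \ell\in\N,\quad a\in\R^\ell,\quad\|a\|_2=r,
\]
cover $F$. Indeed, given $\alpha\in F$, choose $\ell$ such that $(\alpha_1,\ldots,\alpha_\ell)$ has norm greater than $r$, and let $a$ be this vector rescaled to norm $r$.

If $n\geq\ell$ and $\eta_n\in H_a$, then $\langle\Theta^{(n)},b\rangle>r^2$ for some vector $b=\sum_{k=1}^\ell\pm a_ke_{j_k}$ with distinct indices $j_1,\ldots,j_\ell\leq n$. There are at most $(2n)^\ell$ such vectors, all of norm $r$, so \eqref{eq:cap} yields
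\[
\Pro[\eta_n\in H_a]\leq(2n)^\ell(1-r^2)^{(n-1)/2}.
\]
Since $F$ is compact, finitely many of the $H_a$ cover it, and therefore
\[
\limsup_{n\to\infty}\frac1n\log\Pro[\eta_n\in F]\leq\frac12\log(1-r^2).
\]
It remains to let $r\uparrow\rho$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By \eqref{eq:growth}, two sequences with the same image under $\nu$ have the same norm. So the function $I$ in the theorems is well defined, and $I(\nu(\alpha))=\mathcal J(\alpha)$ for all $\alpha\in\W$, including those with $\|\alpha\|_2=1$. Outside $\nu(\W)$ we have $I=+\infty$. Hence, for every Borel set $A\subset\mathcal M_1(\R)$,
\[
\Pro\big[\mu_{\Theta^{(n)}}\in A\big]=\Pro\big[\eta_n\in\nu^{-1}(A)\big]
\qquad\text{and}\qquad
\inf_AI=\inf_{\nu^{-1}(A)}\mathcal J .
\]
As $\nu$ is continuous, $\nu^{-1}(A)$ is open when $A$ is open and closed when $A$ is closed, so both bounds follow from Proposition~\ref{prop:ldp}. Finally, $\{I\leq c\}=\nu(\{\mathcal J\leq c\})$ is compact for every finite $c$, being a continuous image of a compact set.
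\end{proof}

\end{document}
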